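# Prescriptive Integrand Bases at Two Loops for All Multiplicities

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a complete prescriptive basis of four-dimensional two-loop integrands with triangle power-counting, planar and non-planar, for any number of massless particles. Such bases were previously known for six particles and in the planar limit. Our contours, including those on elliptic, genus-three and K3 cuts, are deformations of explicit tori defined for at most six particles. We prove that ordinary contours suffice for every graph outside four exceptional families, and we find exactly how many double-pole conditions each family needs. We also prove that the basis elements not dual to collinear contours span precisely the locally infrared-finite integrands.

## 1 Introduction and Overview

Generalized unitarity [2] reconstructs a loop integrand by expanding it in a basis and matching cuts. The matching is immediate when the basis is *prescriptive* [3], that is, dual to a set of compact contours:
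$$\oint_{\Omega_j}\mathcal I_i=\delta_{ij}.\tag{1.1}$$
Each coefficient is then a single period of the integrand being expanded.

The space $\mathfrak B_3$ of integrands with triangle power-counting was defined beyond the planar limit in [4]. Bourjaily, Langer and Zhang [1] gave a prescriptive basis for it at two loops and six particles, and applied it to super-Yang–Mills amplitudes in [5]. They found that some elements had to be normalized on double poles, and they conjectured that those not dual to collinear contours are infrared finite. They left higher multiplicity open. There the maximal cuts include curves of genus up to three and K3 surfaces [9].

Non-planar MHV amplitudes are known at all multiplicities [6], but they use only part of $\mathfrak B_3$. Elliptic contours entered planar prescriptive bases in [7]. The closest result to ours is Bourjaily's recent all-multiplicity basis [8], which is split into finite and divergent parts but is planar. To our knowledge, no complete prescriptive non-planar basis has been given beyond six particles.

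We construct one for every multiplicity. We also determine where double-pole conditions are unavoidable, and we prove the infrared splitting for our contours. The precise statement is in section 2.2.

### 1.1 Why Is Low Multiplicity Enough?

Sending external momenta to zero reduces each graph we need to a *seed* with at most six legs. The seed's periods are elementary residues. Its contours survive when the deleted momenta are turned back on, and its period matrix stays invertible. No elliptic or K3 period has to be evaluated.

The relation between nodal and elliptic cuts is familiar from the double-box [10]. The additional work is to cover every distribution of legs, to keep the contours away from the poles of all larger graphs, and to keep collinear contours collinear.

### 1.2 Organization and Outline

Section 2 fixes definitions and states the theorem. Section 3 collects one-loop facts. Section 4 builds the basis in three steps, and section 5 proves its double-pole and infrared properties. Two appendices treat reducible graphs and infrared power-counting.

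## 2 Review: Graphs, Numerators and Contours

There are $n\ge4$ labelled, outgoing legs $p_i=\lambda_i\tilde\lambda_i$. We write $p_{ij}=p_i+p_j$ and $s_{ij}=p_{ij}^2$. Kinematic space consists of the momentum-conserving $(\lambda,\tilde\lambda)$ with $\lambda$ of rank two, and it is irreducible. To *delete* leg $i$ is to set $\tilde\lambda_i=0$. Kinematics are otherwise generic.

A graph of type $[a,b,c]$ has three *strands* $A,B,C$ with $a,b,c$ edges. They run between two *junctions*, which merge if $b=0$. A junction without external legs is *cubic*. A vertex inside a strand is a *corner*. Each corner carries at least one leg, and is *massless* if it carries exactly one.

The edges leaving the bottom junction have momenta obeying $\ell_A+\ell_B+\ell_C+P_0=0$, where $P_0$ is the external momentum there. We write $D_e$ for the $E=a+b+c$ inverse propagators.

### 2.1 Triangle Power-Counting

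Let $[\ell]=\mathrm{span}\{1,\ell^\mu,\ell^2\}$ and $V=[\ell_A]+[\ell_B]+[\ell_C]$. The scalar graphs of [4] are $[2,1,2]$ and $[3,0,3]$. Since $[\ell_B]\subset[\ell_A][\ell_C]$, the numerator spaces defined there are
$$\mathfrak N(\Gamma)=\begin{cases}[\ell_A]^{a-3}[\ell_C]^{c-3}&b=0,\\ [\ell_A]^{a-2}[\ell_C]^{c-2}&b=1,\\ [\ell_A]^{a-2}[\ell_B]^{b-2}[\ell_C]^{c-2}\,V&a,b,c\ge2.\end{cases}\tag{2.1}$$
The space $\mathfrak B_3(\Gamma)$ consists of the forms $N\,d^4\ell_A\,d^4\ell_C/\prod_eD_e$ with $N\in\mathfrak N(\Gamma)$.

As in [1], we discard massless triangles. These are the graphs $[a,1,2]$ with two cubic junctions and a massless corner on $C$. Every other graph that contracts to a scalar graph is *admissible*.

We write $\Gamma'\preceq\Gamma$ if contracting a set of edges of an admissible *parent* $\Gamma$ gives the admissible *daughter* $\Gamma'$. Different edge sets count separately. The integrands of proper daughters are the *contact terms*.

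Define $t(\Gamma)$ by the top-level ranks of [1, 4] below, with $t=0$ for all other types.

| type | $t$ | total rank | type | $t$ | total rank |
|---|---|---|---|---|---|
| $[2,1,2]$ | 1 | 1 | $[3,1,3]$ | 8 | 36 |
| $[3,0,3]$ | 1 | 1 | $[3,2,2]$ | 10 | 55 |
| $[3,1,2]$ | 3 | 6 | $[4,0,4]$ | 4 | 36 |
| $[2,2,2]$ | 6 | 12 | $[4,1,3]$ | 4 | 120 |
| $[4,0,3]$ | 2 | 6 | $[4,2,2]$ | 4 | 164 |
| $[4,1,2]$ | 2 | 20 | $[3,2,3]$ | 8 | 229 |

### 2.2 Contours and the Main Result

The *cut* of $\Gamma$ is $X_\Gamma=\{D_e=0\text{ for all }e\}$. It is *transverse* where the $dD_e$ are independent.

A *contour* for $\Gamma$ encircles all $E$ propagators over a compact $(8-E)$-cycle in the transverse part of $X_\Gamma$. The cycle must avoid the extra propagators of every parent, so that the parents' periods exist. Linear combinations are allowed.

A *weighted* contour also inserts a fixed rational function that is regular near the cycle. This is how one extracts the coefficient of a double pole.

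For a massless corner $m$, let $Z_m$ be the locus where its two edges are parallel to its leg. A contour is *$m$-collinear* if its periods, on $\Gamma$ and on all parents, depend only on the restriction of the numerator to $Z_m$. It is *collinear* if this holds for some $m$.

An integrand is *locally finite* if it converges by power-counting in all soft and collinear regions [12]. Appendix B spells this out.

Finally, set $\delta(\Gamma)=0$ except for four families.

| family | description | $\delta$ |
|---|---|---|
| kite | $[2,1,2]$, both junctions cubic | 1 |
| three-point box-triangle | $[3,1,2]$, both junctions cubic | 2 |
| three-point tardigrade | $[2,2,2]$, both junctions cubic | 4 |
| soft tardigrade | $[2,2,2]$, three massless corners, one cubic junction | 1 |

**Theorem.** *Let $n\ge4$. For generic kinematics, every admissible graph $\Gamma$ has $t(\Gamma)$ integrands $\mathcal I^i_\Gamma$ and $t(\Gamma)$ contours $\Omega^i_\Gamma$, exactly $\delta(\Gamma)$ of them weighted, with the following properties.*

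**(a)** *The $\mathcal I^i_{\Gamma'}$ with $\Gamma'\preceq\Gamma$ form a basis of $\mathfrak B_3(\Gamma)$, dual to the $\Omega^j_{\Gamma'}$.*

**(b)** *No set of unweighted contours for $\Gamma$ has rank greater than $t(\Gamma)-\delta(\Gamma)$ on $\mathfrak B_3(\Gamma)$.*

**(c)** *An element of $\mathfrak B_3(\Gamma)$ is locally finite if and only if it is a combination of basis elements dual to non-collinear contours.*

## 3 Cutting a Single Strand: Lessons from One Loop

Let $\ell$ be the first momentum of a strand, and let $\sigma$ be the residue form on the strand's cut. Throughout, we drop non-zero loop-independent factors from residue forms.

**Two edges, with corner $p$.** Choose a null $q$ with $p\cdot q\neq0$. Choose null $e,\bar e$ orthogonal to $p$ and $q$, with $2e\cdot\bar e=-1$. For $\ell=xp+yq+ue+v\bar e$, the cut is
$$2y\,p\cdot q=p^2(1-2x),\qquad uv=\mu:=p^2x(1-x),\qquad\sigma=dx\,\frac{du}u.\tag{3.1}$$

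**Three edges, with corners $p,p'$.** Take $e,\bar e$ orthogonal to $p$ and $p'$. The cut is
$$\ell=\ell_0+ue+v\bar e,\qquad uv=\mu\propto p^2p'^2(p+p')^2,\qquad\sigma=\frac{du}u.\tag{3.2}$$
For massless corners $p_1,p_2$ we may write $\ell=p_1+u\lambda_1\tilde\lambda_2+v\lambda_2\tilde\lambda_1$.

In both cases a massless corner $m$ forces $\mu=0$, and $Z_m$ meets the cut exactly at $u=v=0$. A small $u$-circle on the branch $v=0$ therefore evaluates the numerator on $Z_m$. When masses are turned on, the same circle persists with $v=\mu/u$.

**Four edges.** There are two solutions, both transverse, whenever the Gram and Cayley determinants are non-zero. For a massless box this requires only that its three Mandelstam invariants be non-zero. For massless corners $p_1,p_2,p_3$ and $n\ge5$, the solutions are
$$\ell=\lambda_1\Big(\tilde\lambda_1+\frac{\langle32\rangle}{\langle31\rangle}\tilde\lambda_2\Big)\tag{3.3}$$
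and its parity conjugate. Thus $\ell\cdot p_j\propto\langle1j\rangle\langle3|p_{12}|j]\ne0$ for $j\ge4$. By symmetry, the same non-vanishing holds for the last edge.

**Five edges.** There is no solution if the Cayley determinant is non-zero. For a massless pentagon, that determinant is proportional to the product of the five adjacent invariants.

## 4 Building the Basis at Any Multiplicity

### 4.1 Step 1. Numerators and Contours for the Seeds

Unless stated otherwise, the seed keeps one leg at each corner and none at the junctions. For each seed we give $t$ numerators and $t$ contours with an invertible period matrix. Many of the numerators are chiral numerators of the kind used in [1, 16].

Each contour is a torus in $8-E$ coordinates on a sheet of the cut. Each coordinate is *large*, *small*, or *free* (of any radius). Small radii are chosen last.

A small coordinate is always the $u$ of a strand with a massless corner, and we say that the contour *marks* that strand. In every case the sheet extends to $u=0$. There the remaining cut equations still have an invertible Jacobian in the remaining variables.

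Differences of propagators within a strand are linear. They define an affine space $\Lambda$, in whose projective closure $\bar\Lambda$ each strand imposes one quadric. We use one observation repeatedly:

> $(\ast)$ Let $p,p'$ be null, with $p\cdot p'$, $p\cdot p''$ and $p'\cdot p''$ non-zero. If $xp+yp'$ is null and orthogonal to $p''$, then $x=y=0$.

Indeed, nullity gives $xy=0$, and orthogonality then kills the other coefficient.

#### 4.1.1 Factorized and eight-propagator graphs

For $[a,0,c]$ take products of one-loop data. A triangle has numerator $1$ and a small $u$-circle. A box has its two solutions and two elements of $[\ell]$ that separate them.

For $[4,1,3]$ and $[4,2,2]$, fix $\ell_A$ at either solution (3.3). The other loop is then a massless box with non-zero invariants $s_{45}$, $2\ell_A\cdot p_4$ and $2\ell_A\cdot p_5$. This gives four transverse points, which are separated by elements of $[\ell_A][\ell_C]$.

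For $[3,2,3]$ put $p_1,p_2$ on $A$, $p_5$ on $B$, and $p_3,p_4$ on $C$. The cut is the intersection of three plane pairs $u_Xv_X=0$ in $\bar\Lambda=\mathbb P^3$. At infinity, $\ell_A$ and $\ell_C$ are parallel to the $e$ or $\bar e$ of their strands, so $(\ast)$ excludes solutions there.

No solution has $u_X=v_X=0$. For $X=A$ or $C$, the other two strands would form a cut massless pentagon. For $X=B$ we have $\ell_B=yp_5$, and the two junctions give
$$y\,\ell_A\cdot p_5=0,\qquad(y-1)(\ell_A-p_{12})\cdot p_5=0.$$
Since $p_{12}\cdot p_5\neq0$, this forces $y=0$ or $1$, which again requires a cut massless pentagon.

Hence there are eight transverse points. Each of the eight numerators $w_Aw_Bw_C$, with $w_X\in\{u_X,v_X\}$, is non-zero at exactly one of them.

#### 4.1.2 Graphs $[a,1,2]$

**(i) Some junction carries a leg.** Call that junction the top, and keep one leg there as well. For $a=2$, name the strands so that $C$ has no more legs than $A$, and keep a fourth leg on $A$ or at a junction.

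On the branch $v_C=0$, the propagator of $B$ is linear in $x_C$ with coefficient $L=2(\ell_A+P_0)\cdot p_C$. The residue form is therefore
$$N\,\frac{\sigma_A}{L}\,\frac{du_C}{u_C}.\tag{4.1}$$
Take $u_C$ small, and proceed as follows.

- For $a=4$, use the two points (3.3), where $L\neq0$, and two numerators that separate them.
- For $a=3$, $L=s_{13}+2u\,e\cdot p_3+2v\,\bar e\cdot p_3$ has three non-zero coefficients. The numerators $1,u,v$ are diagonal on the contours with $u$ small, $u$ large and $v$ large.
- For $a=2$, choose $q=p_C$ in (3.1), so that $L$ is a non-constant linear function of $x$ alone. Take $x$ large. Take $u$ small if the seed's corner is massless, and free otherwise. The numerator $1$ has a non-zero period.

**(ii) Both junctions are cubic.** Keep two legs on $C$, and two on $A$ if $a=2$. Write $-p_C=\kappa_1\tilde\kappa_1+\kappa_2\tilde\kappa_2$, using $p_1+p_2$ when $a=3$ and a generic splitting otherwise.

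Both $\ell_A$ and $-\ell_C$ lie on the two-particle cut of this momentum. Away from the line where the holomorphic spinor is parallel to $\kappa_2$, that cut is the plane
$$\ell(\xi,\eta)=(\kappa_1+\xi\kappa_2)\big(\tilde\kappa_1+\eta(\tilde\kappa_2-\xi\tilde\kappa_1)\big),\qquad\sigma=d\xi\,d\eta.\tag{4.2}$$
For $\ell_A=\ell(\xi,\eta)$ and $-\ell_C=\ell(\xi',\eta')$,
$$D_B\propto(\xi-\xi')\big(\eta'-\eta+\eta\eta'(\xi'-\xi)\big).$$
On the sheet $\xi'=\xi$, the residue form is $N\sigma_A\,d\zeta/\zeta$ with $\zeta=\eta'-\eta$. Take $\zeta$ free.

- For $a=4$, proceed as in (i).
- For $a=3$, proceed as in (i), with weights $1/u$ and $1/v$ on the two large circles.
- For $a=2$, take $\xi,\eta$ large, with weight $1/(\xi\eta)$.

The period matrices are again diagonal and invertible.

#### 4.1.3 The planar double-box $[3,1,3]$

On the cuts of $A$ and $C$,
$$D_B=2\ell_A\cdot\ell_C=\sum g_{ww'}\,ww',\qquad w\in\{1,u_A,v_A\},\quad w'\in\{1,u_C,v_C\}.$$
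Each $g_{ww'}$ has the form $\langle ij\rangle[kl]$ with $i,k\in\{1,2\}$ and $j,l\in\{3,4\}$, so it is non-zero. Write a numerator as $N=\sum\rho_{ww'}g_{ww'}\,ww'$.

In each of the four planes spanned by $w,w'\ne1$, take the residue of $N\,dw\,dw'/(ww'D_B)$ at $D_B=0$. Up to sign, this gives the following periods.

| contours | number | periods |
|---|---|---|
| $u_A$ small, either $w'$ | 2 | $\rho_{1w'}-\rho_{11}$ |
| $u_C$ small, either $w$ | 2 | $\rho_{w1}-\rho_{11}$ |
| $w$ large, in each plane | 4 | $\rho_{ww'}-\rho_{w1}$ |

All eight vanish only when all the $\rho$ are equal. The eight monomials other than $1$ therefore have an invertible period matrix.

#### 4.1.4 The non-planar double-box $[3,2,2]$

Put $p_1,p_2$ on $A$, $p_3$ on $B$ and $p_4$ on $C$. The cut is $u_Xv_X=0$ in $\bar\Lambda=\mathbb P^4$.

No point of it has $u=v=0$ on two strands. By $(\ast)$, such a point would have $\ell_A=\ell_B=\ell_C=0$. The equation $2\ell_A\cdot p_2=s_{12}$ would then force the homogenizing coordinate to vanish too.

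The six functions $u_X,v_X$ thus embed $\bar\Lambda$ in $\mathbb P^5$ as a hyperplane with six non-zero coefficients. The cut consists of eight lines, as in [11], meeting in twelve nodes. At a node, $u=v=0$ on one strand, and exactly one coordinate is non-zero on each of the others.

The four nodes of $B$ and the four of $C$ are finite, by $(\ast)$ applied to $\ell_A\parallel e$ or $\bar e$. The finite nodes of $A$ have $\ell_A=p_1$, and are the two solutions of a massless box. Take a small $u$-circle at each of these ten nodes. Each period is a non-zero multiple of the value of $N$ there.

Each of the eight products $w_Aw_B$ and $w_Aw_C$ is non-zero at exactly one node, belonging to $C$ or $B$ respectively. Add two elements of $[\ell_C]$ that separate the two finite nodes of $A$. The period matrix is then block-triangular and invertible.

#### 4.1.5 The tardigrade $[2,2,2]$

**(i) Some corner is massive.** Put it on $C$ and keep two legs there. If any junction carries legs, call it the top and keep one of them. Use a common $e,\bar e$ for $A$ and $B$:
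$$\ell_A=xp_A+u_Ae+v_A\bar e,\qquad\ell_B=yp_B+u_Be+v_B\bar e.$$
On $v_A=v_B=0$, the equations of $C$ are $xy=0$ and $2p_C\cdot(\ell_A+\ell_B)+p_C^2=0$. On either sheet, $x=0$ or $y=0$, the residue form is
$$\frac{N}{p_C^2+\gamma(u_A+u_B)}\,\frac{du_A}{u_A}\frac{du_B}{u_B},\qquad\gamma=2e\cdot p_C.\tag{4.3}$$
We choose six contours:

- $u_A,u_B$ both small, on each of the two sheets;
- on one sheet, $u_A$ small with $u_B$ large, and the reverse;
- the parity conjugates of the last two.

The numerators $x,y$ are diagonal on the first two contours. The numerators $u_A,u_B,v_A,v_B$ vanish on those two and are diagonal on the other four, provided $\gamma\ne0$.

We have $\gamma=0$ exactly when both junctions are cubic. In that case, weight the last four contours by the inverse of their large coordinate, with the same result.

**(ii) All corners are massless and neither junction is cubic.** Keep one leg at each junction. The momenta $p_A,p_B,p_C,P_0$ are independent, so the six functions $u_X,v_X$ have no common zero on $\bar\Lambda=\mathbb P^5$. They are therefore homogeneous coordinates, and the cut is a union of eight coordinate planes.

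The six coordinate points are finite, by $(\ast)$. At each of them, take small $u$-circles on the two strands whose coordinates vanish. The numerators $u_X,v_X$ are diagonal on these six tori.

**(iii) The soft tardigrade.** Here we delete no legs. Put the cubic junction at the bottom, so that the $u_X,v_X$ are linear forms on $\Lambda=\mathbb C^5$. As in section 4.1.4, $(\ast)$ shows that they obey one linear relation with non-zero coefficients.

The cut is thus a cone with twelve singular rays. The four rays in each $Z_m$ span three dimensions, and all twelve span $\Lambda$.

Near a ray with suitably scaled coordinate $w$, the residue form is $N\,du\,dw/(uw(w+u))$. The torus $|u|\ll|w|\ll1$ returns the derivative of $N$ along the ray at the origin. With weight $w$ it returns $N(0)$. Choose five independent rays and one weighted torus. These are dual to five linear numerators and $1$.

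At the origin, an extra propagator of a parent is the invariant mass of between $2$ and $n-2$ legs, which is non-zero. On a parent, the tori therefore return the same Taylor coefficients of $N/\prod D_{\rm extra}$. All six contours are collinear. For each $m$, their span contains four independent $m$-collinear functionals: the value and three derivatives.

### 4.2 Step 2. Restoring the Deleted Legs

**Lemma 1.** *Let $\Gamma$ be admissible with $E\ge6$. Choose $k\le2$ massless corners on distinct strands. For generic kinematics, the intersection of $X_\Gamma$ with their loci $Z_m$ has dimension at most $8-E-k$, and is empty if this is negative.*

*Proof.* For $t=0$ the cut is empty (appendix A). Factorized graphs are covered by section 3.

The other eight-propagator cuts are finite and transverse at the seeds. They remain so generically, by the non-vanishing of the box determinants or, for $[3,2,3]$, by Bézout's theorem. No point of $Z_m$ is transverse, since two of the gradients $dD_e$ are dependent there.

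For $[3,1,3]$, the nine $g_{ww'}$ remain non-zero. So $D_B$ does not vanish identically on any product of components or nodes of the two conics.

For $[a,1,2]$, let $G(\ell_A)$ be the Gram determinant of the triangle $BC$. At the seed it is proportional to $L^2$, and in case (ii) $L$ is a non-zero constant. Generically, then, $G\neq0$ at both solutions for $a=4$. For $a=3$ it is non-zero at the node, if there is one, and has finitely many zeros on the conic. Where $G\ne0$, the fibre over $\ell_A$ is a conic with at most one collinear point. Where $G=0$, the fibre lies in the cut of $C$, which has dimension two, or one on its collinear locus. The bounds follow.

For $[3,2,2]$ and $[2,2,2]$, work in $\bar\Lambda$. Dimension is upper semicontinuous in projective families, so it suffices to check after deleting legs. Section 4.1.4 does this for $[3,2,2]$.

For $[2,2,2]$, keep four legs, so that at least two corners are massless. By $(\ast)$, the locus $X_\Gamma\cap Z_m\cap Z_{m'}$ has no point at infinity, so it is finite. On the cut, each $Z_m$ is the hyperplane section $u+v=0$. Dropping it raises the dimension by at most one. ∎

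**Lemma 2.** *The seed contours deform to contours for $\Gamma$ with an invertible period matrix. A contour that marks a strand is $m$-collinear for every massless corner $m$ of $\Gamma$ on that strand.*

*Proof.* The soft tardigrade has already been treated. Otherwise, fix a seed contour. Let $S$ be the set of marked strands that have a massless corner in $\Gamma$. Then $|S|\le2$, and $\mu\equiv0$ on these strands.

Choose a compact domain in the seed's sheet, consisting of a disc in $u_X$ for each $X\in S$ and an annulus in every other coordinate. The annuli can be as wide as we like in $\log|z|$. The coordinates of sections 3 and 4.1 can be chosen to depend algebraically on the kinematics and regularly at the seed.

Put $v=\mu/u$ on each marked strand. By the implicit function theorem, the sheet persists over the whole domain for kinematics near the seed. The periods of $\Gamma$'s own integrands do not depend on the radii within the domain, and they tend to their seed values. The period matrix thus stays invertible.

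It remains to avoid the parents' propagators. Restoring any one extra edge of a parent gives an admissible graph with $E+1$ edges. By Lemma 1, that propagator does not vanish identically on the slice $\{u_X=0:X\in S\}$. Hence the zeros of all extra propagators on the slice lie in the zero set of a non-zero polynomial $f$ in the annulus coordinates. By Bézout's theorem, $f$ has at most $K$ monomials, with $K$ independent of the kinematics.

We now use a standard argument from the theory of amoebas [14]. If one monomial of $f$ is at least $K$ times as large as each of the others on a torus, then $f$ has no zero on that torus. This condition fails only when the log-radii lie in one of at most $K^2$ slabs, each of width at most $2\log K$. Such slabs cannot cover a sufficiently large cube. Choosing the annuli wide enough at the outset therefore guarantees a torus on which $f\neq0$.

Finally, take the $u_X$-circles for $X\in S$ so small that their discs also avoid the extra propagators. Cauchy's formula then sets $u_X=0$ in every period, for $\Gamma$ and for its parents. This is collinearity.

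This proves the lemma for generic kinematics near the seed. An algebraic family of varieties is a topological fibre bundle over a Zariski-open subset of its base [15]. The cycles can therefore be carried along paths to any generic point, and their periods continue analytically. The determinant stays generically non-zero, and the linear identities expressing collinearity persist. ∎

#### 4.2.1 Graph symmetries

Contact terms are identified by graph isomorphisms, so the span of each graph's contours must be invariant under its automorphisms. With labelled legs, only the kite and the three-point tardigrade have a non-trivial automorphism. It is the flip $\phi$ that exchanges the junctions.

On the tardigrade seed, $\phi$ exchanges the two sheets of (4.3). We therefore take the second unweighted contour to be the image of the first.

In both families, each weighted seed contour $\Omega$ detects a single numerator, which is even or odd under $\phi$. Replace $\Omega$ by $\frac12(\Omega\pm\phi\Omega)$, with the sign that preserves this period. Invertibility and collinearity are unaffected.

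### 4.3 Step 3. Global Diagonalization and Completeness

Let $\hat{\mathcal I}^k_\Gamma$ be the integrands with the numerators above, and let $\mathbf M_{ik}=\oint_{\Omega^i_\Gamma}\hat{\mathcal I}^k_\Gamma$. Following the triangular procedure of [1], define inductively
$$\mathcal I^i_\Gamma=\sum_k(\mathbf M^{-1})_{ki}\Big(\hat{\mathcal I}^k_\Gamma-\sum_{\Gamma'\prec\Gamma}\sum_j\mathcal I^j_{\Gamma'}\oint_{\Omega^j_{\Gamma'}}\hat{\mathcal I}^k_\Gamma\Big).\tag{4.4}$$
Within any parent, a contour annihilates every integrand that lacks one of the propagators it encircles. So (4.4) satisfies (1.1). In particular, we have
$$\sum_{a',b',c'}\binom a{a'}\binom b{b'}\binom c{c'}\,t([a',b',c'])\tag{4.5}$$
independent elements of $\mathfrak B_3(\Gamma)$.

To see that they span, we bound the rank from above. The ranks of $[\ell]^k$ are $d_k=1,6,20,50$ for $k=0,\dots,3$. The rank of (2.1) is $d_{a-3}d_{c-3}$ for $b=0$ and $d_{a-2}d_{c-2}$ for $b=1$.

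For $b=2$, use $V=[\ell_A]+[\ell_C]+\mathbb C\,\ell_A\cdot\ell_C$. With $i=a-2$, $j=c-2$ and $d_{-1}=0$,
$$\operatorname{rank}\mathfrak N\le d_{i+1}d_j+d_id_{j+1}-d_id_j+(d_i-d_{i-1})(d_j-d_{j-1}).\tag{4.6}$$
The first three terms count $[\ell_A]^{i+1}[\ell_C]^j+[\ell_A]^i[\ell_C]^{j+1}$. This space already contains $\ell_A\cdot\ell_C$ times $[\ell_A]^{i-1}[\ell_C]^j$ or $[\ell_A]^i[\ell_C]^{j-1}$, which explains the last term.

For each of the twelve types, both (4.5) and the upper bound equal the total rank in section 2.1. For example, $[3,2,3]$ gives
$$8+60+16+54+54+1+36=229=120+120-36+25.$$
The two counts also agree for $[4,1,4]$ and $[4,2,3]$, where they equal $400$ and $650$. All remaining graphs are spanned by contact terms (appendix A). This proves part (a).

## 5 Features of the Resulting Basis

### 5.1 The Double-Pole Conditions Cannot Be Avoided

Contours for $\Gamma$ annihilate its contact terms. To prove (b), it suffices to find $\delta$ numerators, independent modulo contact terms, that vanish on every unweighted contour. Two six-particle instances were noticed in [1].

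**Three-point graphs.** The corner momenta span a plane. Let $R$ generate rotations of the transverse plane. It preserves the measure and every $D_e$.

The components $\ell\cdot e$ and $\ell\cdot\bar e$ have non-zero charge, whereas the contact terms are neutral. There are two such numerators for the box-triangle and four for the tardigrade. By Cartan's formula, each of their integrands obeys
$$\mathcal I\propto\mathcal L_R\mathcal I=d(\iota_R\mathcal I).$$
It therefore vanishes on every compact cycle.

**The soft tardigrade.** On the cone of section 4.1.5(iii), the residue form of the numerator $1$ has degree $-1$. The same argument, with the dilatation vector field, shows that it is exact.

**The kite.** In (4.2), choose $\kappa_2=\lambda_i$ for a leg $i$ on $A$. A contour must avoid the parent's propagator $(\ell_A-p_i)^2=0$, which contains the line omitted from the chart.

The transverse part of the cut has two disjoint components, exchanged by parity. On the first, the cycle must lie in $\{(\xi,\eta,\zeta)\}=\mathbb C^2\times\mathbb C^*$. The form $d\xi\,d\eta\,d\zeta/\zeta$ is exact there. The conjugate argument applies to the second component. This proves (b).

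### 5.2 Finite and Divergent Integrands

By appendix B, an integrand is locally finite exactly when its numerator vanishes on every $Z_m$. Collinear contours annihilate such integrands, which proves one direction of (c).

For the other direction, fix $\Gamma$ with $t>0$ and a massless corner $m$. Rename the strands so that $m$ lies on $A$ and $b\le c$. Section 4 supplies $r$ independent $m$-collinear functionals in the span of $\Gamma$'s collinear contours. The values of $r$ are tabulated below, with $r=0$ for $a=4$.

Summing over $\Gamma$ and all daughters that keep both edges at $m$ gives
$$R_m=\sum_{a',b',c'}\binom{a-2}{a'-2}\binom b{b'}\binom c{c'}\,r(a';b',c')$$
independent $m$-collinear functionals on $\mathfrak N(\Gamma)$.

| $(b,c)$ | $(0,3)$ | $(0,4)$ | $(1,2)$ | $(1,3)$ | $(1,4)$ | $(2,2)$ | $(2,3)$ | $(3,3)$ |
|---|---|---|---|---|---|---|---|---|
| $r$ for $a=2$ | – | – | 1 | 3 | 2 | 4 | 4 | 0 |
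| $r$ for $a=3$ | 1 | 2 | 1 | 2 | 0 | 2 | 0 | – |
| $R_m$ | $a-2$ | $6(a-2)$ | $a-1$ | $6(a-1)$ | $20(a-1)$ | $6a-4$ | $20a-9$ | $96$ |

**Lemma 3.** *The restriction of $\mathfrak N(\Gamma)$ to $Z_m$ has rank at most $R_m$.*

*Proof.* On $Z_m$ we have $\ell_A=xp+\text{const}$, where $p$ is the leg at $m$. Hence
$$[\ell_A]\to\mathrm{span}\{1,x\},\qquad V\to[\ell_C]+x\,\mathrm{span}\{1,p\cdot\ell_C\}.$$
For $b\le1$, the claim now follows directly from (2.1).

For $b=2$, expand in powers of $x$. The coefficients of $1,\dots,x^{a-2}$ lie in $[\ell_C]^{c-1}$. The coefficient of $x^{a-1}$ lies in $[\ell_C]^{c-2}\,\mathrm{span}\{1,p\cdot\ell_C\}$. This gives $6(a-1)+2$ for $c=2$ and $20(a-1)+11$ for $c=3$.

For $(b,c)=(3,3)$, the restricted space is $[\ell_B]^2[\ell_C]+[\ell_B][\ell_C]^2$. The spaces $[\ell_B]$ and $[\ell_C]$ share four generators, namely $1$ and the three components $k\cdot\ell_C$ with $k\cdot p=0$. Each has two private generators.

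Of the $120$ cubic monomials in these eight generators, the $8$ made only of one strand's private generators are absent. Each strand also has a quadratic relation, $1\cdot\ell^2=\ell^\mu\ell_\mu$, which is at most linear in its private generators. Multiplying these two coprime quadrics by the generators gives $16$ independent relations among the monomials present. The rank is at most $120-8-16=96$. ∎

The $R_m$ functionals therefore determine the restriction to $Z_m$. A basis element dual to a non-collinear contour is annihilated by all of them, so its numerator vanishes on $Z_m$. This holds for every $m$, which proves (c).

### 5.3 Comparison at Six Particles

For $n=6$ there are two kites, four three-point box-triangles, three three-point tardigrades and one soft tardigrade, up to relabelling. The minimum number of weighted contours is thus $2+8+12+1=23$. This matches the $23$ double-pole contours reported in [5]. Ref. [1] quotes $24$ integrands with support on double poles.

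Counting non-collinear contours over the $87$ topologies gives the following.

| eight propagators | $[3,1,3]$ | $[4,1,2]$ | $[3,2,2]$ | $[3,1,2]$ | $[2,2,2]$ | $[2,1,2]$ | total |
|---|---|---|---|---|---|---|---|
| 60 | 34 | 8 | 22 | 19 | 10 | 5 | 158 |

By (c), no choice of the $373$ top-level numerators has more than $158$ locally finite members. This is fewer than the $183$ labelled finite in [1]. An integral can be finite without being locally finite, and we have not compared the two bases element by element.

## 6 Conclusions and Future Directions

At every multiplicity, a two-loop integrand $\mathcal A$ with triangle power-counting and no massless triangles has the expansion $\mathcal A=\sum\mathcal I^i_\Gamma\oint_{\Omega^i_\Gamma}\mathcal A$. The basis has as few double-pole conditions, and as many locally finite elements, as possible.

The contact terms are given by the finite recursion (4.4) in terms of periods, and we have not tabulated them. We do not claim that the integrated basis elements are pure. The contours depend on a choice of continuation path, just as an elliptic leading singularity depends on a choice of cycle.

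The natural next application is to the full-color N$^k$MHV amplitudes of maximally supersymmetric Yang–Mills theory, which are expected to lie in this space.

## A Graphs with $t=0$

We show that these graphs have empty cuts and are spanned by contact terms. Their reducibility is part of the enumeration in [4]. We prove it here for every admissible distribution of legs.

**A strand has at least five edges.** Five consecutive edges have a non-zero Cayley determinant, as one sees by deleting legs down to a massless pentagon. The cut is therefore empty.

Modulo these five propagators, $[\ell]$ has one generator, and the quadratic relation sets its square to zero. So $[\ell]^2=\sum_eD_e[\ell]$. By (2.1), every numerator is a contact term.

**Types $[4,1,4]$ and $[4,2,3]$.** Delete legs down to six and fix $\ell_A$ by (3.3). The other loop is a massless pentagon. Its adjacent invariants are among $s_{ij}$, $s_{123}$ and $2\ell\cdot p_j$, where $\ell$ is the first or last edge of $A$ and $i,j\ge4$. All are non-zero, so the cut is generically empty. The count in section 4.3 then gives reducibility.

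**Type $[3,3,3]$.** Here $\bar\Lambda=\mathbb P^2$. At six legs, a point of the projective cut would give a linear relation among $p_{135},e_A,e_B,e_C$. Here each $e_X$ is one of the two null directions of its strand.

By parity and relabelling, we may take $e_A=\lambda_1\tilde\lambda_2$ and $e_B=\lambda_3\tilde\lambda_4$. Vary $\tilde\lambda_1,\tilde\lambda_3$ and restore momentum conservation using $\lambda_2,\lambda_4$. This fixes the three independent vectors $e_X$ and makes $p_{135}$ arbitrary. So the three conics generically have no common zero.

Let $\bar V$ be $V$ modulo the nine propagators, which is the space of linear forms on $\bar\Lambda$. The four corner momenta of any two strands are independent, so the third strand's momentum determines a point of $\Lambda$. Hence each $[\ell_X]$, modulo its own propagators, is isomorphic to $\bar V$.

Modulo contact terms, the space $[\ell_A][\ell_B][\ell_C]V$ is thus a quotient of $\bar V^{\otimes4}$. The last factor can be represented in any $[\ell_X]$. The product is therefore symmetric in all four factors, and it vanishes on multiples of each conic.

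Three ternary quadrics without a common zero have a quotient ring with Hilbert series $(1+s)^3$. This ring vanishes in degree four, so every numerator is a contact term.

**All other graphs** arise from $[4,2,3]$ or $[3,3,3]$ by adding edges. Each added edge multiplies (2.1) by some $[\ell_X]$, which preserves both properties.

## B Infrared Power-Counting

We use the scalings of [12]. A region makes one edge, or two edges on different strands, soft or collinear to a leg. All other parameters are generic.

- A collinear loop has transverse components of order $\epsilon$ and measure $\epsilon^4$.
- A soft loop has all components of order $\epsilon^2$ and measure $\epsilon^8$.
- A soft edge costs $\epsilon^{-4}$, and any other on-shell edge costs $\epsilon^{-2}$.

Local finiteness means that the total power of $\epsilon$ is positive in every region.

*Claim: an admissible integrand is locally finite exactly when its numerator vanishes on every $Z_m$.* The same criterion was found for the massless pentabox in the first paper of [13]; the second has related observations.

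If $N$ does not vanish on $Z_m$, the single-collinear region has power $4-2-2=0$. Conversely, suppose that $N$ vanishes on every $Z_m$.

Since there are no massless triangles, two edges of a strand differ by a null vector only across a massless corner. A collinear strand therefore costs $2$, or $4-1=3$ after numerator suppression if it lies on a locus $Z_m$. A soft edge with $0$, $1$ or $2$ adjacent massless corners gives a net cost of $4$, $4$ or $6$ for its strand.

Suppressions on any two strands multiply, because their loci are linear in independent variables. A region with one constrained loop thus converges, since $3<4$ and $6<8$. Three cases remain.

**Two collinear loops (measure 8).** The third strand has an on-shell edge only if all three strands are collinear to the same leg. At most one of them contains that leg's corner. The cost is at most $\max(3+3,\,3+2+2)=7$.

**One soft and one collinear loop (measure 12).** The third strand is either hard or collinear to the same leg. The cost is at most $6+3+2=11$.

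**Two soft loops (measure 16).** If the third strand is hard, the cost is at most $12$.

If it has a soft edge, the three soft edges meet at a cubic junction. With $k\le3$ adjacent massless corners, the cost is at most $12+2k-2\min(k,2)\le14$.

Otherwise it has one or two on-shell edges. Each of them, together with the two soft edges, separates a single leg from the rest. The soft edges cannot then both lie between two massless corners, so the cost is at most $6+4+4=14$.

Every region converges, which proves the claim.
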